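\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Monoid}{\mathfrak M}
\newcommand{\Conv}{\overrightarrow{\mathcal M}_{\Monoid}}
\newcommand{\Sys}{\mathcal S}
\newcommand{\Grid}{\mathcal G}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{Ramsey numbers of Conant's generalised metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril proved that convexly ordered metric spaces over any distance monoid form a Ramsey class. We show that when subspaces with $a$ points are coloured, the size of a Ramsey witness can be bounded by a tower of height $a+1$. The height does not depend on the monoid, on the target space or on the number of colours. Height $a$ is necessary already for equilateral spaces, and we attain it whenever the coloured space has at most one distance in each archimedean block.
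\end{abstract}
\maketitle

\section{Introduction}

The following notion of Conant~\cite{Conant} covers both metric and ultrametric spaces.

\begin{definition}
A \emph{distance monoid} $\Monoid=(M,\oplus,\preceq,0)$ is a commutative monoid with a linear order in which $0$ is least and $\oplus$ is monotone. An \emph{$\Monoid$-metric space} is a set with a symmetric $M$-valued distance $d$ which vanishes exactly on the diagonal and satisfies $d(u,w)\preceq d(u,v)\oplus d(v,w)$.
\end{definition}

For $x\in M$ let $I(x)$ be the set of elements bounded by a finite sum $x\oplus\dots\oplus x$. Elements $x,y$ are in the same \emph{block} if $I(x)=I(y)$. A linear order of an $\Monoid$-metric space is \emph{convex} if, for every $x$, the classes of the equivalence $d(u,v)\in I(x)$ are intervals. Let $\Conv$ be the class of finite convexly ordered $\Monoid$-metric spaces. Its embeddings are the increasing isometries. We write $\str C\longrightarrow(\str B)^{\str A}_k$ if every $k$-colouring of the copies of $\str A$ in $\str C$ is constant on those inside some copy of $\str B$.

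\begin{theorem}[Hubi\v cka, Kone\v cn\'y, Ne\v set\v ril~\cite{HKN}]\label{thm:HKN}
For every distance monoid $\Monoid$, all $\str A,\str B\in\Conv$ and every $k$ there is $\str C\in\Conv$ with $\str C\longrightarrow(\str B)^{\str A}_k$.
\end{theorem}

This extends results on metric spaces~\cite{Nesetril,DR}, ultrametric spaces~\cite{NVT} and $S$-metric spaces~\cite{HN}. It was later carried over to certain partially ordered semigroups~\cite{Konecny} and to all sets of reals with the 4-values condition~\cite{HKNS}.

Denote by $R(\str A,\str B;k)$ the least size of a space $\str C$ as in Theorem~\ref{thm:HKN}. The proof in~\cite{HKN} rests on the iterated partite construction, and Ma\v sulovi\'c's proof for real distances~\cite{Masulovic} rests on the Graham--Rothschild theorem. Neither bounds $R(\str A,\str B;k)$ by a tower whose height is independent of $\str B$, and we know of no earlier bound of this kind, even for real distances. More is known when the triangle inequality plays no role. Induced Ramsey numbers for colourings of edges have the same tower height as the classical ones, both for hypergraphs~\cite{CDLRS} and for ordered graphs~\cite{CFLS}.

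Put $\tw_1(x)=x$ and $\tw_{i+1}(x)=2^{\tw_i(x)}$. Our bounds involve an integer $m(\str B)$, given in Definition~\ref{def:m}. It is at most $2|M|$ for a finite monoid. For real distances it is the ratio of the largest and the smallest distance of $\str B$, rounded up. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $a\geq2$ there is $c=c(a)$ such that for every distance monoid $\Monoid$, all $\str A,\str B\in\Conv$ with $|A|=a\leq|B|=n$, and every $k\geq2$,
$$R(\str A,\str B;k)\leq\tw_{a+1}\bigl((kn)^{cm^3}\bigr),\qquad\text{where }m=m(\str B).$$
\end{theorem}

For some spaces $\str A$ we can remove one more exponential.

\begin{theorem}\label{thm:exact}
In the setting of Theorem~\ref{thm:main}, suppose that no block contains two different distances of $\str A$. Then
$$R(\str A,\str B;k)\leq\tw_{a}\bigl((kn)^{c3^m}\bigr).$$
\end{theorem}

Theorem~\ref{thm:exact} applies to every equilateral $\str A$, so in particular to all colourings of pairs. It also applies to every $\str A$ if $\oplus=\max$. It places no restriction on $\str B$.

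\begin{example}\label{ex:lower}
The following two lower bounds show what can be expected.
\begin{enumerate}
\item Let $\Monoid$ be nontrivial, and let $\str A$ and $\str B$ be equilateral with the same distance. Then $m(\str B)=1$, and $R(\str A,\str B;k)$ is at least the classical Ramsey number for $a$-sets and $n$-sets. By the stepping-up lemma of Erd\H os and Hajnal (see~\cite[Section~4.7]{GRS}), this is at least $\tw_a(c'n)$ for $k\geq4$ and large $n$, where $c'=c'(a)>0$. So the height in Theorem~\ref{thm:exact} is optimal, and for every nontrivial monoid the height in Theorem~\ref{thm:main} exceeds the optimum by at most one.
\item Some dependence on $m$ is necessary. Let $\str B$ be the real metric space $x<y<z$ with $d(x,z)=1$ and $d(x,y)=d(y,z)=m$, and let $\str A$ be a pair at distance $m$. If $|C|\leq m$, then every copy of $\str A$ meets two components of the graph formed by the distance $1$. Order the components, and colour a copy of $\str A$ according to whether this order agrees with that of $\str C$. Then no copy of $\str B$ is monochromatic.
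\end{enumerate}
\end{example}

Section~\ref{sec:prelim} defines $m(\str B)$. In Section~\ref{sec:completion} we reduce both theorems to finding a Ramsey system of copies of $\str B$ without short non-metric cycles. Section~\ref{sec:ultra} gives an initial system, which respects only the blocks. In Section~\ref{sec:general} we remove all non-metric cycles at once and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}. We do not use Theorem~\ref{thm:HKN}.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, and $\log$ is the binary logarithm. Constants in the $O$-notation depend at most on $a$.

Fix $\Monoid$, $\str A$, $\str B$ and $k$ as in Theorem~\ref{thm:main}. We assume that $\str A$ embeds into $\str B$, since otherwise $\str C=\str B$ works. Let $S$ be the set of nonzero distances of $\str B$. The sets $I(x)$ are initial segments of $M$ closed under $\oplus$. List those with $x\in S\cup\{0\}$ as
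$$I_0\supsetneq I_1\supsetneq\dots\supsetneq I_b=\{0\}.$$
They define a strictly decreasing chain of equivalences on $B$, so $1\leq b<n$.

The next definition is a form of the bound on \emph{important summands} from~\cite{HKN}.

\begin{definition}\label{def:m}
Let $\mu\geq0$ be the least integer with the following property. Whenever $\ell,x_1,\dots,x_q\in S$ and $x_1\oplus\dots\oplus x_q\prec\ell$, there is $j$ such that at most $\mu$ of the summands lie outside $I_j$ and
$$x_1\oplus\dots\oplus x_q\oplus y\prec\ell\qquad\text{for every }y\in I_j.$$
We put $m=m(\str B)=\mu+b$.
\end{definition}

\begin{lemma}
The integer $\mu$ exists. If $M$ is finite, then $\mu\leq|M|$.
\end{lemma}
\begin{proof}
Describe a sum by its vector of multiplicities in $\mathbb N^S$. For each $\ell\in S$, the vectors with sum $\succeq\ell$ form an upward closed set, which has finitely many minimal elements by Dickson's lemma. Let $J\geq1$ bound the entries of all these minimal elements. If a sum is $\prec\ell$ and contains $x$ at least $J$ times, then it stays $\prec\ell$ when further copies of $x$ are added. Take the largest such $x$, or $x=0$ if there is none, and put $I_j=I(x)$. This gives $\mu\leq J|S|$.

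If $M$ is finite and $s$ is the sum, take the largest $x\in S\cup\{0\}$ with $s\oplus x=s$. A summand outside $I(x)$ is not absorbed by $s$, and hence not by any partial sum. So there are at most $|M|$ such summands.
\end{proof}

\section{Systems and shortest path completion}\label{sec:completion}

We work with overlapping copies of $\str B$ which need not lie in a common metric space.

\begin{definition}
A \emph{system} $\Sys$ on a vertex set $V$ is a finite set of injective maps $\beta\colon B\to V$, called \emph{cells}. The \emph{faces} of $\beta$ are the maps $\beta\circ f$, where $f\colon\str A\to\str B$ is an embedding. The system is \emph{Ramsey} if, for every $k$-colouring of its faces, all faces of some cell have the same colour.

A system $\Sys'$ on $V'$ is a \emph{lift} of $\Sys$ if it comes with a \emph{projection} $\pi\colon V'\to V$ such that $\pi\circ\beta'\in\Sys$ for all $\beta'\in\Sys'$.
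\end{definition}

An \emph{edge} is a triple $e=(\beta,x,y)$, where $\beta$ is a cell and $x,y\in B$ are distinct. It leads from $\beta(x)$ to $\beta(y)$, and its \emph{length} is $\ell(e)=d_{\str B}(x,y)$. Two vertices are \emph{$j$-equivalent} if they are joined by a possibly empty walk whose edges have lengths in $I_j$. The classes of this equivalence are the \emph{$j$-classes}.

\begin{definition}
A \emph{$j$-cycle of size $p+1$}, where $p\geq0$, is a cyclic sequence of edges $e_0,\dots,e_p$ in which the end of each edge is $j$-equivalent to the start of the next. It is \emph{bad} if
$$\ell(e_1)\oplus\dots\oplus\ell(e_p)\oplus y\prec\ell(e_0)\qquad\text{for every }y\in I_j.$$
\end{definition}

No $0$-cycle is bad. A bad cycle of a lift projects to a bad cycle of the same size.

Order $[N]^b$ lexicographically, and write $v|j$ for the first $j$ entries of $v\in[N]^b$. The \emph{grid system} $\Grid_N$ consists of all increasing maps $\beta\colon B\to[N]^b$ such that
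$$d_{\str B}(x,y)\in I_j\iff\beta(x)|j=\beta(y)|j\qquad(x,y\in B,\ 0\leq j\leq b).$$
In any lift of $\Grid_N$, the projections of $j$-equivalent vertices agree in their first $j$ entries. Hence
\begin{equation}\label{eq:small}
\text{an edge whose ends are $j$-equivalent has length in $I_j$.}
\end{equation}
In other words, lifts of $\Grid_N$ have no bad cycles of size $1$.

\begin{proposition}\label{prop:completion}
If a Ramsey lift $\Sys$ of $\Grid_N$ has no bad cycle of size at most $\mu+1$, then $R(\str A,\str B;k)\leq n|\Sys|$.
\end{proposition}
\begin{proof}
Different connected components of $\Sys$ share no faces, so one of them is Ramsey. Let $C$ be its vertex set. Define $d(u,v)$ as the least total length of a walk from $u$ to $v$. The minimum is attained on a path, and $d$ is an $\Monoid$-metric.

Suppose that some walk between the ends of an edge $e_0$ is shorter than $\ell(e_0)$. Take $j$ from Definition~\ref{def:m} and omit the edges of the walk with lengths in $I_j$. Together with $e_0$, the remaining edges form a bad $j$-cycle of size at most $\mu+1$, a contradiction. So all cells in $C$ are isometries.

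For each $j$ fix a linear order of the $j$-classes, and let $K_j(v)$ be the $j$-class of $v$. Order $C$ lexicographically by the sequences
$$\bigl(\pi(v)_1,K_1(v),\pi(v)_2,K_2(v),\dots,\pi(v)_b,K_b(v)\bigr).$$
This is a linear order, as $K_b(v)=\{v\}$. The class $K_j(v)$ determines all entries before it, so $j$-classes are intervals. For every $x\in M$ there is $j$ with $S\cap I(x)=S\cap I_j$, and then $d(u,v)\in I(x)$ if and only if $u$ and $v$ are $j$-equivalent. Thus the order is convex.

Finally, let $\beta$ be a cell and let $x<y$ in $\str B$, with $d_{\str B}(x,y)\in I_{j-1}\setminus I_j$. The sequences of $\beta(x)$ and $\beta(y)$ first differ at the entry $\pi(\cdot)_j$, which is smaller for $\beta(x)$. So the cells are embeddings, and $\str C\longrightarrow(\str B)^{\str A}_k$.
\end{proof}

\section{Ultrametric spaces}\label{sec:ultra}

The grid system is Ramsey for large $N$ by the Ramsey theorem for convexly ordered ultrametric spaces~\cite{NVT}. We need a bound whose height does not depend on $b$, and we obtain it by adapting the argument of Erd\H os and Rado~\cite{ER}.

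For distinct $u,v\in[N]^b$ let $\Delta(u,v)$ be the first position at which they differ. Then
\begin{equation}\label{eq:min}
\Delta(u,w)=\min\{\Delta(u,v),\Delta(v,w)\}\qquad\text{for }u<v<w.
\end{equation}
A \emph{tree} is a subset of some $[N]^b$, considered up to bijections preserving the order and $\Delta$. Every tree with $q$ points has a copy in $[q]^b$.

\begin{lemma}\label{lem:trees}
Let $P$ and $Q$ be trees with $a\geq1$ and $q\geq a$ points. There is $N\geq kq$ such that $[N]^b\longrightarrow(Q)^P_k$ and $N^b\leq\tw_a((kq)^{O(b)})$.
\end{lemma}
\begin{proof}
Let $Y\subseteq[N]^b$ be a nonempty set of sequences extending a sequence $w$. Call $Y$ \emph{$s$-branching above $w$} if every proper initial segment of a member of $Y$ which extends or equals $w$ can be continued within $Y$ by at least $s$ different next entries. If such a set is coloured with $K$ colours, it has a monochromatic subset which is $s/K$-branching above $w$. To see this, choose a most frequent colour at each initial segment, from the longest to the shortest. For $a=1$ we can therefore take $N=kq$.

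Let $a\geq2$. Let $P'$ be $P$ without its last point, and let $j_0$ be the value of $\Delta$ on the last two points of $P$. Induction gives $Q'=[N']^b$ with $Q'\longrightarrow(Q)^{P'}_k$. Let $u_1<\dots<u_{q'}$ be its points, and put $K=k^{(q')^{a-2}}$ and $N=(2K)^{q'}$.

We choose points $v_1<\dots<v_{q'}$ of $[N]^b$ from a shrinking set $Y$ of candidates. After step $i$, all candidates will be larger than $v_i$, and for every $j\in[b]$ the set $Y^j=\{y\in Y;\Delta(v_i,y)=j\}$ will be $N/(2K)^i$-branching above $v_i|(j-1)$.

Start with $Y=[N]^b$ and $v_1=\min Y$. For $i>1$ take $v_i=\min Y^j$, where $j=\Delta(u_{i-1},u_i)$. In step $i$ we first discard all candidates $y\leq v_i$. For $i>1$, the sets $Y^{j'}$ with $j'<j$ are unchanged, and the new sets $Y^{j'}$ with $j'\geq j$ come from the old $Y^j$. The branching thus drops by at most one, and so at most by half. The same is true for $i=1$.

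By~\eqref{eq:min}, a candidate extends a copy of $P'$ ending in $v_i$ to a copy of $P$ if and only if it lies in $Y^{j_0}$. There are at most $(q')^{a-2}$ such copies of $P'$ in $\{v_1,\dots,v_i\}$. Losing a factor $K$ in the branching, we shrink $Y^{j_0}$ so that, for each of these copies, all its extensions have the same colour. This ends step $i$.

By~\eqref{eq:min}, the points $v_i$ form a copy of $Q'$. In it, the colour of a copy of $P$ depends only on its first $a-1$ points, so it contains a monochromatic copy of $Q$. As $q'\geq\max\{k,b\}$, we have $N^b\leq2^{(q')^{a+2}}$, and the bound follows.
\end{proof}

Since the order of $\str B$ is convex, $B$ becomes a tree if we let $\Delta(x,y)$ be the least $j$ with $d(x,y)\notin I_j$. The same holds for $A$. The cells of $\Grid_N$ are the copies of the tree $B$, and their faces are copies of the tree $A$. From now on we fix $N$ given by Lemma~\ref{lem:trees} for these two trees. Then $\Grid_N$ is Ramsey. Its numbers of cells and faces, as well as $k$ and $n$, are at most
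\begin{equation}\label{eq:L0}
L_0=N^{bn}\leq\tw_a\bigl((kn)^{O(m)}\bigr).
\end{equation}

\section{General distance monoids}\label{sec:general}

We shall attach sets to the vertices of $\Grid_N$ so that edges force inclusions between them. Bad cycles are then excluded because inclusion is transitive. This encoding of a metric by a partial order is close to the one used by Ma\v sulovi\'c~\cite{Masulovic}. The main task is to keep the Ramsey property while the sets come from a small ground set.

Fix integers $\nu\geq2$ and $h\geq1$, a set $E$ and a \emph{grade} $g\colon E\to\{0,\dots,h-1\}$. In this section, a \emph{poset} is a set of at most $\nu$ elements of $E$ with a partial order in which $e<e'$ implies $g(e)<g(e')$. Two posets may order their common elements differently. We write $Q\sqsubseteq P$ if $Q$ is a subset of $P$ with the induced order.

A \emph{representation} of $P$ in dimension $\lambda$ is a family $X=(X_e)_{e\in P}$ of subsets of $[\lambda]$ such that $e\leq e'$ implies $X_e\subseteq X_{e'}$. It is \emph{faithful} if the converse implication also holds. A representation is the same as a sequence of $\lambda$ up-sets (upward closed subsets) of $P$, namely $U_z=\{e;z\in X_e\}$ for $z\in[\lambda]$.

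\begin{proposition}\label{prop:transfer}
Let $\Sys$ be a Ramsey system with at most $L$ cells and at most $L$ faces, where $L\geq k$. Let posets $P_\beta$ and $P_\varphi$ be assigned to its cells and faces so that $P_\varphi\sqsubseteq P_\beta$ whenever $\varphi$ is a face of $\beta$. Then there is $\lambda$ with
$$\log\lambda\leq2^{\nu^{O(h^2)}}\log L$$
and the following property. Suppose that for each face $\varphi$ we are given a $k$-colouring $\chi_\varphi$ of the representations of $P_\varphi$ in dimension $\lambda$. Then there are a cell $\beta$ and a faithful representation $X$ of $P_\beta$ such that the colour $\chi_\varphi(X|P_\varphi)$ is the same for all faces $\varphi$ of $\beta$.
\end{proposition}

\subsection{Random up-sets}

Put $H=(\nu+1)^{h-1}$. Let $\theta>0$ be such that $\eta=2^\nu\theta\leq1/2$. We write $\up V$ for the up-set generated by $V$.

\begin{lemma}\label{lem:upsets}
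One can assign to every poset $P$ a probability distribution $\rho_P$ on its up-sets so that $\rho_P(\up\{e\})\geq\theta^H/2$ for all $e\in P$, and the following holds. If $Q\sqsubseteq P$ and $U$ has distribution $\rho_P$, then $U\cap Q$ has distribution $\rho_Q$, and
$$\Pr(U=\up V\mid U\cap Q=V)\geq1-\eta\qquad\text{for every up-set $V$ of $Q$.}$$
\end{lemma}
\begin{proof}
Give $e\in E$ the weight $(\nu+1)^{h-1-g(e)}\leq H$. Let $w(U)$ be the total weight of the minimal elements of $U$.

We claim that $w(U')\geq w(U)+1$ for up-sets $U\subsetneq U'$. Among the minimal elements of $U'$ outside $U$, let $e$ have the largest weight. A minimal element of $U$ which is not minimal in $U'$ lies above one of these elements, so its weight is at most $1/(\nu+1)$ times that of $e$. There are at most $\nu$ such elements, and weights are integers. This proves the claim.

Define $\rho_P$, from larger up-sets to smaller ones, by the equations
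\begin{equation}\label{eq:rho}
\sum_{U'\supseteq U}\rho_P(U')=\theta^{w(U)}.
\end{equation}
The claim and induction give $(1-\eta)\theta^{w(U)}\leq\rho_P(U)\leq\theta^{w(U)}$. The equation for $U=\emptyset$ says that the total mass is $1$.

Let $V$ be an up-set of $Q$. Then $U\cap Q\supseteq V$ if and only if $U\supseteq\up V$, and the sets $V$ and $\up V$ have the same minimal elements. So the distribution of $U\cap Q$ satisfies the equations~\eqref{eq:rho} for $Q$, and hence equals $\rho_Q$. The conditional probability in the statement is $\rho_P(\up V)/\rho_Q(V)\geq1-\eta$.
\end{proof}

Consequently, for $Q\sqsubseteq P$ there is a random \emph{extension map} $\sigma$ from up-sets of $Q$ to up-sets of $P$ such that each $\sigma(V)$ is distributed as $U$ conditioned on $U\cap Q=V$. We generate it as follows. With probability $1-\eta$ the map is \emph{plain}, meaning that $\sigma(V)=\up V$ for all $V$. Otherwise it is \emph{exceptional}, and its values are drawn from the remaining parts of the conditional distributions.

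A \emph{random representation} of $P$ consists of $\lambda$ independent up-sets with distribution $\rho_P$.

\subsection{Elimination of views}

We now prove Proposition~\ref{prop:transfer}. We start from colourings for which it fails and remove their dependence on the representation, a little at a time. Each step replaces a function by a best response to a random sample. This device is known from approximation and testing algorithms for dense graphs~\cite{AKK,GGR}.

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Put
\begin{gather*}
r=2H+4,\qquad T=(\nu r+1)^h,\qquad G=256L^2(r+1)^\nu,\\
\theta=G^{-18\cdot11^T},\qquad\lambda=\theta^{-H-1}.
\end{gather*}
As $T\leq\nu^{O(h^2)}$, the number $\lambda$ satisfies the required bound. Suppose that the conclusion fails for some colourings $\chi_\varphi$.

\medskip\noindent\emph{Views.}
A \emph{view} is a pair $O=(Q,t)$, where $Q\sqsubseteq P_\beta$ for some cell $\beta$ and $t\colon Q\to\{0,\dots,r-1\}$. We put $t(e)=r$ for $e\notin Q$. The view \emph{belongs} to every cell or face whose poset $P$ satisfies $Q\sqsubseteq P$. There are at most $G$ views.

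The \emph{rank} of $O$ is the vector $(s_{h-1},\dots,s_0)$, where $s_i$ is the sum of $r-t(e)$ over the elements $e\in Q$ of grade $i$. Ranks are compared lexicographically. There are at most $T$ ranks, and only the empty view has rank zero. For $e\in Q$, the \emph{child} $O^e$ is obtained by increasing $t(e)$ by one, and deleting $e$ from $Q$ if the new value is $r$. It has smaller rank than $O$, and it belongs to every cell and face to which $O$ belongs.

We shall maintain a \emph{depth} $\delta\colon[\lambda]\to\{0,\dots,r-1\}$. At the coordinate $z$, the view $O$ \emph{sees} the set $Q_z=\{e\in Q;t(e)\leq\delta(z)\}$. If $O$ belongs to $\beta$, its \emph{reading} of a representation $(U_z)_z$ of $P_\beta$ is the sequence $(U_z\cap Q_z)_z$. By Lemma~\ref{lem:upsets}, the reading of a random representation has the same distribution for all cells to which $O$ belongs.

A \emph{seed} for $(O,\beta)$ is a sequence $\sigma=(\sigma_z)_z$ of independent extension maps for $Q_z\sqsubseteq P_\beta$. For a reading $Y=(Y_z)_z$, the representation $\sigma(Y)=(\sigma_z(Y_z))_z$ is distributed as a random representation of $P_\beta$ conditioned on having the reading $Y$.

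\begin{claim}\label{claim:child}
Let $O=(Q,t)$ and $O'=(Q',t')$ be different views belonging to $\beta$, and let the rank of $O'$ be at most that of $O$. Then there is $e\in Q$ with the following property for every seed $\sigma$ for $(O,\beta)$. The reading of $\sigma(Y)$ by $O'$ can be computed from $Y$ without knowing whether $e\in Y_z$ for any $z$ such that $\delta(z)=t(e)$ and $\sigma_z$ is plain.
\end{claim}

To prove the claim, take the highest grade on which $t$ and $t'$ differ. By the assumption on ranks, some $e$ of this grade satisfies $t(e)<t'(e)$. In particular $e\in Q$. Moreover $t(e')=t'(e')$ for all $e'>e$ in $P_\beta$.

Let $z$ be as in the claim, and let $O'$ see $e'$ at $z$. Then $e'\neq e$. If $O$ also sees $e'$ at $z$, then $e'\in\sigma_z(Y_z)$ if and only if $e'\in Y_z$. Otherwise $t(e')\neq t'(e')$, so $e'$ is not above $e$. In this case the membership of $e'$ in $\sigma_z(Y_z)=\up Y_z$ is determined by $Y_z\setminus\{e\}$. This proves the claim.

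\medskip\noindent\emph{States.}
A \emph{state} consists of a depth $\delta$, a set of \emph{active} views, and the following functions.
\begin{enumerate}
\item Every active view has a \emph{label}, which is a function from its readings to $\{0,1\}^J$. The number $J$ is the same for all views.
\item Every face has a \emph{decoder}, which computes a colour in $[k]$ from the values of the labels of the active views belonging to that face.
\end{enumerate}
A representation of $P_\beta$ thus gives a colour to each face of $\beta$. The \emph{cost} of the state is the sum, over all cells $\beta$, of the probability that a random representation of $P_\beta$ makes $\beta$ monochromatic.

In the initial state $\delta=0$, all views are active and $J=G$. The colour $\chi_\varphi$ is stored in the label of the view $(P_\varphi,0)$, and the decoder of $\varphi$ returns it. This needs at most $L^2\leq G$ bits per view. By assumption, only an unfaithful representation can make a cell monochromatic. A representation is faithful if every $\up\{e\}$ occurs among its up-sets. So the initial cost is at most
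$$L\nu(1-\theta^H/2)^\lambda\leq L\nu\exp\bigl(-1/(2\theta)\bigr)\leq1/8.$$

We now run a random process. It has one round for each nonzero rank, in decreasing order, and the round deactivates the views of that rank. Each round has two phases.

\medskip\noindent\emph{First phase.}
Treat the views $O$ of the current rank one after another. For a reading $Y$ of $O$ and $x\in\{0,1\}^J$, consider the following experiment. For each cell $\beta$ to which $O$ belongs, draw a seed $\sigma$ for $(O,\beta)$. Evaluate on $\sigma(Y)$ the current labels of all other active views belonging to $\beta$, and use $x$ as the value of the label of $O$. Count the cells which become monochromatic.

Let $f(x,Y)\in[0,L]$ be the expected count. If $\xi$ is used as the label of $O$, then the cells to which $O$ belongs contribute $\mathbb E_Yf(\xi(Y),Y)$ to the cost. The contribution of the other cells does not depend on $\xi$.

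Draw fresh seeds for $J^6$ independent experiments, and use the same seeds for all $x$ and $Y$. Let $\hat f(x,Y)$ be the average count. Define the new label of $O$ at $Y$ to be the first $x$ which minimises $\hat f(x,Y)$. For each $Y$, Hoeffding's bound on the expected maximum of $2^J$ deviations gives
$$\mathbb E\max_x|\hat f(x,Y)-f(x,Y)|\leq L\sqrt{\frac{\ln(2^{J+1})}{2J^6}}\leq LJ^{-5/2}\leq\frac1{16G}.$$
The value of $f(\cdot,Y)$ at the new label exceeds its value at the old label by at most twice this maximum. Thus the replacement increases the expected cost by at most $1/(8G)$.

Call the functions
$$Y\longmapsto\text{the value of the label of $O'$ on $\sigma(Y)$}$$
which were evaluated in these experiments the \emph{records} of $O$. They stay fixed even if the label of $O'$ is replaced later. There are at most $J^6LG$ records, each with $J$ bits, and their values determine the value of the new label of $O$.

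\medskip\noindent\emph{Second phase.}
Increase $\delta(z)$ by one for every $z$ at which some seed of this round is exceptional. If some depth reaches $r$, the process \emph{fails} and stops.

Otherwise every view sees at least what it saw before, so all labels remain functions of the readings. A child $O^e$ now sees everything that $O$ saw before, except for the element $e$ at those coordinates $z$ which had depth $t(e)$ and at which all seeds of the round are plain. By Claim~\ref{claim:child}, each record of $O$ is therefore a function of the new reading of some child of $O$. Append it to the label of that child.

A decoder which used the label of $O$ can now compute its value from the labels of the children of $O$. So we deactivate the views of the current rank, and the cost does not change. Each remaining label has at most $J+G\cdot J^6LG\cdot J\leq J^{11}$ bits, and we replace $J$ by $J^{11}$.

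\medskip\noindent\emph{The outcome.}
Throughout the process $J\leq J_*=G^{11^T}$. Every view is treated at most once, so at most $GLJ_*^6\leq J_*^8$ seeds are drawn. If the process fails, then at least $r$ of them are exceptional at the same coordinate. Since $J_*^8\eta\leq J_*^9\theta=\theta^{1/2}$, this has probability at most
$$\lambda(J_*^8\eta)^r\leq\theta^{-H-1}\theta^{H+2}=\theta<1/2.$$
Declare the final cost to be $0$ if the process fails. Its expectation is at most $1/8+G/(8G)=1/4$. Hence with positive probability the process does not fail and the final cost is less than $1$.

In such an outcome only the empty view is active, and its label is constant. So the decoders give a $k$-colouring of the faces of $\Sys$, and the cost is the number of monochromatic cells. This number is $0$, which is impossible because $\Sys$ is Ramsey.
\end{proof}

\subsection{Proof of the main result}

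\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a=2$ the bound follows from Theorem~\ref{thm:exact}, which is proved independently in Section~\ref{sec:exact}. Assume $a\geq3$.

For $v\in[N]^b$ let $E(v)$ be the set of pairs $(v|j,\omega)$, where $j\in[b]$ and $\omega$ is a word over $S$ with at most $\mu$ letters. The grade of such a pair is the number of letters of $\omega$. For a cell $\beta$ of $\Grid_N$ let $P_\beta=\bigcup_{x\in B}E(\beta(x))$. Its strict order consists of the relations
$$(\beta(x)|j,\omega)<(\beta(x')|j,\omega\ell_1\dots\ell_p)$$
such that $p\geq1$ and $d_{\str B}(x,x')\preceq\ell_1\oplus\dots\oplus\ell_p\oplus y$ for some $y\in I_j$. By the triangle inequality, this condition depends on $x$ and $x'$ only through $\beta(x)|j$ and $\beta(x')|j$, and the relation is transitive. For a face $\varphi$ define $P_\varphi$ in the same way from $d_{\str A}$. Then $P_\varphi\sqsubseteq P_\beta$ for every cell $\beta$ with the face $\varphi$.

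Each poset has at most $nb(|S|+1)^\mu\leq n^{2m}$ elements. Let $\lambda$ be given by Proposition~\ref{prop:transfer} for $\nu=n^{2m}$, $h=\mu+1\leq m$ and $L=L_0$. Let $\Sys$ consist of the maps
$$\beta_X\colon x\longmapsto\bigl(\beta(x),(X_e)_{e\in E(\beta(x))}\bigr),$$
where $\beta\in\Grid_N$ and $X$ is a faithful representation of $P_\beta$ in dimension $\lambda$. This is a lift of $\Grid_N$. The face of $\beta_X$ above a face $\varphi$ of $\beta$ is determined by $\varphi$ and $X|P_\varphi$. So a colouring of the faces of $\Sys$ gives partial colourings $\chi_\varphi$, which we extend arbitrarily. Proposition~\ref{prop:transfer} now shows that $\Sys$ is Ramsey.

Consider a $j$-cycle $e_0,\dots,e_p$ of $\Sys$ with $j\geq1$ and $1\leq p\leq\mu$. For a vertex $u=(v,(X_e)_e)$ write $u[\omega]=X_{(v|j,\omega)}$. If an edge of length $\ell$ joins $u$ and $u'$, then $u[\omega]\subseteq u'[\omega\ell]$ whenever $\omega$ has fewer than $\mu$ letters. If moreover $\ell\in I_j$, then $u[\omega]=u'[\omega]$ for all $\omega$.

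Let $e_0$ lead from $u'$ to $u$. Following the cycle from $u$ to $u'$, we get
$$u[\emptyset]\subseteq u'[\ell(e_1)\dots\ell(e_p)].$$
Both sets belong to the faithful representation which defines the cell of $e_0$. Hence $\ell(e_0)\preceq\ell(e_1)\oplus\dots\oplus\ell(e_p)\oplus y$ for some $y\in I_j$, and the cycle is not bad.

Proposition~\ref{prop:completion} gives $R(\str A,\str B;k)\leq nL_02^{\nu\lambda}$. Since $a\geq3$, it follows from~\eqref{eq:L0} that
$$\log\lambda\leq2^{n^{O(m^3)}}\log L_0\leq\tw_{a-1}\bigl((kn)^{O(m^3)}\bigr).$$
This proves the theorem.
\end{proof}

\section{One distance in each block}\label{sec:exact}

In this section no block contains two different distances of $\str A$. As in~\cite{Nesetril,HN}, we remove bad cycles in order of their size. Each step will have only quasipolynomial cost, because a smallest bad cycle has an edge which no face of its cell can detect.

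Let $p\geq1$, and let $\Sys$ be a Ramsey lift of $\Grid_N$ with no bad cycle of size at most $p$.

\begin{lemma}\label{lem:minimal}
Let $e_0,\dots,e_p$ be a bad $j$-cycle of $\Sys$, and let $K_i$ be the $j$-class of the end of $e_i$.
\begin{enumerate}
\item The classes $K_0,\dots,K_p$ are distinct, and no cell meets three of them.
\item The edges $e_0,\dots,e_p$ belong to distinct cells.
\item For some $i$, no face of the cell of $e_i$ meets both classes joined by $e_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $K_i=K_{i'}$ with $i<i'$, then deleting $e_{i+1},\dots,e_{i'}$ leaves a smaller bad cycle.

Suppose that an edge $f$ leads from $K_i$ to $K_{i'}$, where $i<i'$ and $(i,i')\neq(0,p)$. The reverse of $f$ and the edges $e_{i+1},\dots,e_{i'}$ form a cycle of size at most $p$. It is not bad, so
\begin{equation}\label{eq:chord}
\ell(f)\preceq\ell(e_{i+1})\oplus\dots\oplus\ell(e_{i'})\oplus y\qquad\text{for some }y\in I_j.
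\end{equation}
Replacing $e_{i+1},\dots,e_{i'}$ by $f$ therefore gives a bad cycle, and thus $i'=i+1$.

It follows that a cell can meet three of the classes only if $p=2$. In that case~\eqref{eq:chord} and the triangle inequality in the cell give an edge from $K_0$ to $K_2$ of length at most $\ell(e_1)\oplus\ell(e_2)\oplus y$, with $y\in I_j$. Together with $e_0$ it forms a bad cycle of size $2$, a contradiction.

(2) Let $e$ and $e'$ be edges of one cell which join the same two $j$-classes. By~\eqref{eq:small} and the triangle inequality,
\begin{equation}\label{eq:parallel}
\ell(e)\preceq\ell(e')\oplus y\qquad\text{for some }y\in I_j.
\end{equation}
This proves (2) for $p=1$. For $p\geq2$ it follows from (1).

(3) Otherwise we can replace each $e_i$ by an edge of the same cell, between the same classes, whose length is a distance of $\str A$. By~\eqref{eq:parallel} the cycle stays bad. The lengths $\ell(e_1),\dots,\ell(e_p)$ are now distances of $\str A$ smaller than $\ell(e_0)$, so they lie in lower blocks. Let $I_{j'}$ be the largest of the sets $I_j,I(\ell(e_1)),\dots,I(\ell(e_p))$. Then the ends of $e_0$ are $j'$-equivalent and $\ell(e_0)\notin I_{j'}$, contrary to~\eqref{eq:small}.
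\end{proof}

\begin{proposition}\label{prop:step}
If $L\geq\max\{|\Sys|,k,n\}$, then $\Sys$ has a Ramsey lift $\Sys'$ with no bad cycle of size at most $p+1$ and with $\log|\Sys'|\leq n^{O(p)}(\log L)^2$.
\end{proposition}
\begin{proof}
A \emph{cut} is a triple $(U,W,\mathcal T)$, where $U$ and $W$ are disjoint sets of vertices and $\mathcal T$ is a set of cells none of whose faces meets both $U$ and $W$. It \emph{separates} a $j$-cycle if the following conditions hold:
\begin{enumerate}
\item $U$ and $W$ are unions of $j$-classes, and $U\cup W$ contains the ends of all edges of the cycle;
\item exactly two edges of the cycle run between $U$ and $W$, and exactly one of these two belongs to a cell in $\mathcal T$.
\end{enumerate}

\medskip\noindent\emph{Choosing the cuts.}
Generate a random cut as follows. Choose $j\in[b]$ uniformly. Independently for each $j$-class, put it into $U$ with probability $1/(2n)$, into $W$ with probability $1/(2n)$, and otherwise into neither. Mark each cell independently with probability $1/2$. Let $\mathcal T$ consist of the marked cells with no face meeting both $U$ and $W$.

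Take a bad cycle of size $p+1$. Let $e_i$ be given by Lemma~\ref{lem:minimal}~(3), and let $\beta$ be its cell. By that lemma, the cycle is separated if all of the following happen:
\begin{itemize}
\item the right $j$ is chosen;
\item $K_i$ goes into $U$, and the other $p$ classes of the cycle go into $W$;
\item all further classes met by $\beta$ go into neither set;
\item $\beta$ is marked, and the cell of the edge following $e_i$ is not.
\end{itemize}
This has probability at least
$$n^{-1}(2n)^{-p-1}(1-1/n)^n/4\geq(2n)^{-p-4}.$$
There are at most $n(n^2L)^{p+1}$ bad cycles of size $p+1$. So there are cuts $(U_t,W_t,\mathcal T_t)$, $t\in[D]$, with $1\leq D\leq n^{O(p)}\log L$, such that each of these cycles is separated by one of them.

\medskip\noindent\emph{The lift.}
Let $Z=2^q$ be the least power of two exceeding $(4kLD)^2$. For a sequence $z=(x_t,y_t)_{t\in[D]}$ of pairs of vectors from $\mathbb F_2^q$ and a vertex $v$, put
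$$v_z=\bigl(v,(x_t)_{t:v\in U_t},(y_t)_{t:v\in W_t}\bigr).$$
Composing cells and faces with $v\mapsto v_z$ gives maps $\beta_z$ and $\varphi_z$. Let $\Sys'$ consist of those $\beta_z$ for which, for every $t$, the inner product $\langle x_t,y_t\rangle$ equals $1$ exactly when $\beta\in\mathcal T_t$. Then $|\Sys'|\leq LZ^{2D}$, which gives the stated bound.

A bad cycle of $\Sys'$ of size at most $p+1$ would project to a cycle separated by some cut $t$. The vector $x_t$ is constant along the part of the cycle above $U_t$, including the walks between consecutive edges. Similarly, $y_t$ is constant along the part above $W_t$. So the two edges between these parts carry the same pair $(x_t,y_t)$. Its inner product would have to be both $0$ and $1$. Hence there is no such cycle.

\medskip\noindent\emph{The Ramsey property.}
For $i\in\{0,1\}$ let $\gamma_i$ be the uniform distribution on the pairs with inner product $i$. The matrix $((-1)^{\langle x,y\rangle})_{x,y}$ has operator norm $\sqrt Z$. So in any rectangle $X\times Y\subseteq\mathbb F_2^q\times\mathbb F_2^q$, the numbers of pairs of the two kinds differ by at most $Z^{3/2}$ (Lindsey's lemma). Apply this also to the whole square, in which at least $Z^2/2$ pairs have inner product $0$. We obtain
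\begin{equation}\label{eq:disc}
|\gamma_0(X\times Y)-\gamma_1(X\times Y)|\leq4/\sqrt Z.
\end{equation}

Colour the faces of $\Sys'$, and extend the colouring arbitrarily to all maps $\varphi_z$. Every $z$ induces a colouring of the faces of $\Sys$, and so yields a monochromatic cell. Draw $z$ from $\gamma_0^D$. For some cell $\beta$ and some colour, the event that all faces of $\beta_z$ have this colour has probability at least $1/(kL)$.

Let $\beta\in\mathcal T_t$. Each face of $\beta_z$ depends on at most one of $x_t$ and $y_t$. So if the other pairs are fixed, our event is a rectangle in $(x_t,y_t)$. Change the distribution of $(x_t,y_t)$ from $\gamma_0$ to $\gamma_1$ for all such $t$, one at a time. By~\eqref{eq:disc}, the event still has probability at least $1/(kL)-4D/\sqrt Z>0$. Under the resulting distribution $\beta_z$ is always a cell of $\Sys'$. Hence $\Sys'$ is Ramsey.
\end{proof}

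\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Start with $\Grid_N$ and apply Proposition~\ref{prop:step} for $p=1,\dots,\mu$. For a suitable $w=n^{O(m)}$, the number of cells after step $p$ is at most $L_p$, where $\log L_p=w(\log L_{p-1})^2$. Thus $\log L_\mu\leq(w\log L_0)^{2^m}$. By~\eqref{eq:L0}, this is at most $(kn)^{O(m2^m)}$ if $a=2$, and at most $\tw_{a-1}((kn)^{O(m)})$ if $a\geq3$. Proposition~\ref{prop:completion} gives $R(\str A,\str B;k)\leq nL_\mu$, as required.
\end{proof}

\section{Conclusion}

For every nontrivial distance monoid, the tower height needed for colourings of $a$-point spaces is either $a$ or $a+1$. It is $a$ when $a=2$ or $\oplus=\max$. We have not decided between the two values in general.

The extra exponential in Theorem~\ref{thm:main} has a single source. The dimension $\lambda$ is bounded by a tower of height $a$, but the vertices carry subsets of $[\lambda]$. The method of Section~\ref{sec:exact} avoids this loss, but it does not apply to non-metric cycles formed by distances of $\str A$ alone. It would be interesting to know whether height $a$ is always enough.

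\end{document}
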